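\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Approximation by nilpotents of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

When an element of a $C^*$-algebra almost satisfies a relation, it is
natural to look for a nearby element that satisfies it exactly. Lifting
theorems often show that such an element exists, but they do not say how
near it is. For almost normal operators, an estimate of the right order
was found by Kachkovskiy and Safarov \cite{KS}.

This paper concerns the relation $x^k=0$, $k\ge 2$. For a $C^*$-algebra
$A$ and $x\in A$, put
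$$N_k(A)=\{y\in A\;|\;y^k=0\},\qquad r_k(x)=\|x^k\|^{1/k}.$$
The distance from a scalar $x$ to $N_k(A)$ equals $r_k(x)$, so no general
upper bound can be smaller than this.

\begin{problem}\label{problem}
{\rm (a)} Is there a function $f$, independent of $k$ and $A$, such that
$f(t)\to0$ as $t\to 0$ and
$$\dist(x,N_k(A))\le f(r_k(x))$$
for all contractions $x\in A$?

{\rm (b)} For fixed $k$, is $\dist(x,N_k(A))\le C_k\,r_k(x)$ with a
constant depending only on $k$?
\end{problem}

The problem comes from Halmos's question whether every quasinilpotent
operator is a norm limit of nilpotents \cite{Halmos}. After its positive
solution \cite{AV}, Apostol and Salinas \cite{AS} studied how the orders of
the approximating nilpotents depend on the decay of $r_k(x)$. Their
estimates require a zero direct summand or an increase of the order. The
distance from the operator itself to $N_k(B(H))$ is treated in Chapter 2 of
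Herrero's book \cite{Herrero}, to which, as far as we know, question (a) is
due. The bound there is obtained by induction on $k$, and the exponent of
$\|x^k\|$ in it decreases exponentially with $k$.\footnote{The estimates of
\cite{AS} and \cite{Herrero}, and the attribution of (a), are reported from
memory. No proof below depends on them.} More recently the distance from a
projection to the nilpotents was determined \cite{Mori}, \cite{IM}. We know
of no earlier answer to either part of Problem \ref{problem}, even for
matrices with bounds independent of their size.

For general $C^*$-algebras the known results are qualitative. Nilpotents
lift from the Calkin algebra \cite{Olsen} and from any quotient \cite{OP}.
Shulman \cite{Shulman} proved that nilpotent contractions lift, and this
was extended to the semiprojectivity of bounded polynomial relations in
\cite{LS}. These theorems give a function $f$ for each $k$ separately, with
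no estimate for it.

Our aim is to answer both parts of Problem \ref{problem} positively. We
prove that in every $C^*$-algebra $\dist(x,N_k(A))\le d(x)$, where
\begin{equation}\label{d}
d(x)=\min\Big\{18\sqrt{\|x\|\,r_k(x)},\;\;(45k)^2\,r_k(x)\Big\}.
\end{equation}
The second bound has the optimal exponent and does not involve $\|x\|$. In
stable $C^*$-algebras the factor $(45k)^2$ can be replaced by $1$. We do not
know whether it can be replaced by an absolute constant in general. We also
find the optimal exponent for every polynomial relation $p(x)=0$, and prove
a quantitative lifting theorem: if $x^k$ lies in a closed ideal, then a
perturbation from that ideal, of norm at most $3d(x)$, turns $x$ into an
element of $N_k(A)$ without increasing its norm.

We start from the idea of \cite{Shulman}. The nonlinear set $N_k(A)$
contains the closed ranges of triangular elementary operators, and
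approximation from such a range is a linear problem, to which duality and
M-ideals apply. In \cite{Shulman} the elementary operator is taken from
\cite{OP} and is attached to an exact nilpotent in a quotient. Our main
step is to construct one from an element that is only almost nilpotent,
with estimates independent of $k$.

\section{Triangular subspaces}

Nilpotents of the unitization of $A$ belong to $A$, so we assume that $A$ is
unital unless the contrary is stated. If $I$ is a closed ideal, $\dot x$ is
the image of $x$ in $A/I$. For a subspace $Y$ of a Banach space $X$, the
weak$^*$ closure of $Y$ in $X^{**}$ is denoted by $Y^{\bot\bot}$. By the
Hahn--Banach theorem,
\begin{equation}\label{HB}
\dist(x,Y)=\dist(x,Y^{\bot\bot}),\qquad x\in X.
\end{equation}

Fix $k\ge 2$ and a self-adjoint $a\in A$. For $1\le m\le k-1$, let $p_m$ and
$q_m$ be the positive and negative parts of $a-(m-\frac12)$. The
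{\it triangular subspace} of $a$ is
$$\T(a)=\overline{\Big\{\sum_{m=1}^{k-1}p_mz_mq_m\;\Big|\;z_m\in A\Big\}}.$$
We have $q_mp_l=0$ for $l\ge m$. So a product
$(p_{m_1}z_1q_{m_1})\cdots(p_{m_k}z_kq_{m_k})$ could be nonzero only if
$m_1>\dots>m_k$, which is impossible. Hence
$$\T(a)\subset N_k(A).$$

Consider the spectral projections in $A^{**}$
$$E_m=\chi_{[m-1/2,\,\infty)}(a),\qquad F_m=\chi_{(-\infty,\,m-1/2]}(a),
\qquad 1\le m\le k-1,$$
and put $E_0=F_k=1$, $E_k=F_0=0$. The next theorem is a version of
Arveson's distance formula \cite{Arveson}. The completion argument in its
proof is that of \cite{Power}.

\begin{theorem}\label{distance} For every $x\in A$,
$$\dist(x,\T(a))=\max_{0\le m\le k-1}\|F_{m+1}xE_m\|.$$
\end{theorem}
\begin{proof}
Since $F_{m+1}p_l=0$ for $l>m$ and $q_lE_m=0$ for $l\le m$, we have
$F_{m+1}\T(a)E_m=0$. This gives the inequality $\ge$.

For the converse, suppose that the maximum is at most $1$. The supports of
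$p_m$ and $q_m$ are $1-F_m$ and $1-E_m$, so $\T(a)^{\bot\bot}$ contains
$(1-F_m)A^{**}(1-E_m)$. Write $x$ as a matrix with entries
$$x_{ij}=(F_{i+1}-F_i)\,x\,(E_j-E_{j+1}),\qquad 0\le i,j\le k-1.$$
Any change of the entries with $i>j$ adds to $x$ an element of
$\T(a)^{\bot\bot}$. By (\ref{HB}) it is enough to change them so that the
matrix becomes a contraction.

We use Parrott's theorem \cite{Parrott}. Suppose that the first row and the
last column of
$\left(\begin{smallmatrix}\alpha&\beta\\ \ast&\gamma\end{smallmatrix}\right)$
are contractions. Then $\alpha=(1-\beta\beta^*)^{1/2}u$ and
$\gamma=v(1-\beta^*\beta)^{1/2}$ for some contractions $u,v$, and the entry
$\ast=-v\beta^*u$ makes the whole matrix a contraction. If
$\alpha,\beta,\gamma$ lie in corners of a $W^*$-algebra, then $u$ and $v$
can be taken in the corresponding corners.

Call the submatrix with rows $\le i$ and columns $\ge j$ the
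$(i,j)$-corner. By assumption the $(m,m)$-corners are contractions. If the
$(i-1,j)$- and $(i,j+1)$-corners are contractions, Parrott's theorem gives
an $(i,j)$-entry for which the $(i,j)$-corner is a contraction. By induction
on $i-j$ we reach the $(k-1,0)$-corner, which is the whole matrix.
\end{proof}

A closed subspace $Y\subset X$ is an M-ideal if and only if $Y^{\bot\bot}$
is a summand in an $\ell^\infty$-decomposition of $X^{**}$ (see
\cite{HWW}). The following is the M-ideal theorem of \cite{Shulman}, in the
form that we need.

\begin{theorem}\label{Mideal}
Let $I$ be a closed ideal of $A$, let $c\in A^{**}$ be the central
projection with $I^{\bot\bot}=cA^{**}$, and let $\T=\T(a)$. Then
$(\T\cap I)^{\bot\bot}=c\,\T^{\bot\bot}$. In particular $\T\cap I$ is an
M-ideal in $\T$.
\end{theorem}
\begin{proof}
The inclusion $\subset$ is clear. Let $(u_\lambda)$ be an approximate unit
of $I$. If $t=\sum p_mz_mq_m$, then $ct$ is the weak$^*$ limit of the
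elements $\sum p_mu_\lambda z_mq_m$ of $\T\cap I$. Multiplication by $c$ is
weak$^*$ continuous, so the opposite inclusion follows. Thus
$\T^{\bot\bot}$ is the $\ell^\infty$-sum of $(\T\cap I)^{\bot\bot}$ and
$(1-c)\T^{\bot\bot}$.
\end{proof}

\begin{cor}\label{balls}
Let $t_1,t_2\in\T(a)$ and $x_1,\dots,x_n\in A$, and let
$$\rho_i>\max\{\|x_i-t_1\|,\;\|\dot x_i-\dot t_2\|\},\qquad i=1,\dots,n.$$
Then there is $t\in\T(a)$ with $\dot t=\dot t_2$ and $\|x_i-t\|<\rho_i$ for
all $i$.
\end{cor}
\begin{proof}
By Theorem \ref{Mideal}, $j=c(t_1-t_2)$ lies in $(\T\cap I)^{\bot\bot}$.
Moreover
$$\|x_i-t_2-j\|=\max\{\|c(x_i-t_1)\|,\;\|(1-c)(x_i-t_2)\|\}<\rho_i.$$
Give $A^n$ the norm $\max_i\|z_i\|/\rho_i$ and apply (\ref{HB}) to the
vector $(x_i-t_2)_i$ and the diagonal copy of $\T\cap I$. We get
$j'\in\T\cap I$ with $\|x_i-t_2-j'\|<\rho_i$ for all $i$. Put $t=t_2+j'$.
\end{proof}

\section{Approximation}

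Let $\varphi(t)=t/(1+t)$. This function is operator monotone on
$[0,\infty)$, and $\varphi(\lambda t)\le\lambda\varphi(t)$ for
$\lambda\ge1$. The recursion in the next lemma is the Riccati recursion of
Kalman filtering \cite{Kalman}.

\begin{lemma}\label{Riccati}
Let $r>0$ and $\|x^k\|\le r^k$. Define
$$g_1=r^{-2}xx^*,\qquad g_{m+1}=r^{-2}x\,\varphi(g_m)\,x^*.$$
Then $g_1\ge g_2\ge\dots\ge g_k\ge 0$ and $g_k\le 1$.
\end{lemma}
\begin{proof}
Since $\varphi(g_1)\le1$, we have $g_2\le g_1$. Operator monotonicity of
$\varphi$ now gives $g_{m+1}\le g_m$ by induction. Since
$\varphi(g_m)\le g_m$, another induction gives $g_m\le r^{-2m}x^mx^{*m}$.
\end{proof}

The next theorem answers Problem \ref{problem}(a), with $f(t)=18\sqrt t$.

\begin{theorem}\label{uniform}
Let $r,M>0$, $\|x\|\le M$ and $\|x^k\|\le r^k$. Then there is a positive
element $a=a(x,r,M)\in A$ such that
$$\dist(x,\T(a))<18\sqrt{rM}.$$
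It depends continuously on $r$, and $\pi(a(x,r,M))=a(\pi(x),r,M)$ for every
unital $\ast$-homomorphism $\pi$.

In particular, for every $x\in A$ there is $y\in N_k(A)$ with
$\|x-y\|\le 18\sqrt{\|x\|\,r_k(x)}$.
\end{theorem}
\begin{proof}
Let $\delta=\min\{\frac1{10},\frac25\sqrt{r/M}\}$. With $g_m$ as in Lemma
\ref{Riccati}, put
$$h_m=\delta^{-2(k-m)}g_m\quad(1\le m\le k),\qquad
e_m=\varphi(h_m)\quad (1\le m\le k-1),$$
and $e_0=1$. We define
$$a=e_1+\dots+e_{k-1}.$$
Continuity in $r$ and compatibility with homomorphisms are clear. If
$r>M/16$, then $\dist(x,\T(a))\le M<4\sqrt{rM}$. So we assume $r\le M/16$,
and then $\delta=\frac25\sqrt{r/M}$.

By Lemma \ref{Riccati},
\begin{equation}\label{decay}
h_k\le1,\qquad h_l\le\delta^{2(l-m)}h_m\quad\text{for } l\ge m.
\end{equation}
Furthermore,
\begin{equation}\label{shift}
xe_mx^*\le(r/\delta)^2h_{m+1},\qquad 0\le m\le k-1.
\end{equation}
For $m=0$ this follows from $g_1\le h_1$, and for $m\ge1$ from
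$e_m\le\delta^{-2(k-m)}\varphi(g_m)$.

For $1\le m\le k-1$, consider the projections in $A^{**}$
$$P_m=\chi_{[0,1/3]}(h_m),\qquad Q_m=\chi_{[3,\infty)}(h_m).$$
Let us prove that
\begin{equation}\label{angle}
\|P_mE_m\|\le11\delta,\qquad \|Q_mF_m\|\le11\delta,
\end{equation}
where $E_m,F_m$ are the spectral projections of $a$ introduced above.

Let $(P,t)$ be either $(P_m,\frac13)$ or $(1-Q_m,3)$. In both cases $P$
commutes with $h_m$, $Ph_mP\le t$ and $1-P\le h_m/t$. For $l>m$ we have
$e_l\le h_l$, so (\ref{decay}) gives
\begin{equation}\label{above}
\|e_l^{1/2}P\|^2\le\|Ph_lP\|\le t\,\delta^{2(l-m)}.
\end{equation}
For $1\le l<m$ we have $1-P\le t^{-1}\delta^{2(m-l)}h_l$ and
$1-e_l=(1+h_l)^{-1}$. Hence
\begin{equation}\label{below}
\begin{split}
\|(1-e_l)^{1/2}(1-P)\|^2&=\|(1+h_l)^{-1/2}(1-P)(1+h_l)^{-1/2}\|\\
&\le t^{-1}\delta^{2(m-l)}.
\end{split}
\end{equation}
Since
$$Pa(1-P)=\sum_{l>m}Pe_l(1-P)-\sum_{1\le l<m}P(1-e_l)(1-P),$$
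we obtain in both cases
\begin{equation}\label{offdiag}
\|Pa(1-P)\|\le\Big(\sqrt3+\frac1{\sqrt3}\Big)\frac{\delta}{1-\delta}
\le 2.6\,\delta.
\end{equation}

Put $\theta=m-\frac12$. We have $e_mP_m\le\frac14P_m$,
$e_mQ_m\ge\frac34Q_m$ and $\frac13\sum_{j\ge1}\delta^{2j}<0.01$. So
(\ref{above}) with $t=\frac13$ and (\ref{below}) with $t=3$ give
\begin{align*}
P_maP_m&\le(m-1+\tfrac14+0.01)P_m=(\theta-0.24)P_m,\\
Q_maQ_m&\ge(m-1-0.01+\tfrac34)Q_m=(\theta+0.24)Q_m.
\end{align*}
Now we argue as Davis and Kahan do in \cite{DK}. Let $X=P_mE_m$. Since
$a^2E_m\ge\theta^2E_m$, we have $\|Xa\|\ge\theta\|X\|$. On the other hand,
$$Xa=(P_maP_m)X+P_ma(1-P_m)E_m.$$
As $a\ge0$, this and (\ref{offdiag}) yield
$\theta\|X\|\le(\theta-0.24)\|X\|+2.6\,\delta$, whence $\|X\|\le11\delta$.
The same argument with $k-a$, $k-\theta$, $Q_m$, $F_m$ in place of $a$,
$\theta$, $P_m$, $E_m$ proves the second inequality in (\ref{angle}).

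Put $P_0=Q_k=0$. For $0\le m\le k-1$ we have $1-P_m\le4e_m$ and
$(1-Q_{m+1})h_{m+1}\le3$; for $m=k-1$ the latter holds because $h_k\le1$. By
(\ref{shift}),
$$\|(1-Q_{m+1})x(1-P_m)\|^2\le12\,(r/\delta)^2.$$
Together with (\ref{angle}) this gives
\begin{align*}
\|F_{m+1}xE_m\|&\le\|(1-Q_{m+1})x(1-P_m)\|
+M\|F_{m+1}Q_{m+1}\|+M\|P_mE_m\|\\
&\le 3.5\,r/\delta+22\,\delta M=17.55\sqrt{rM}.
\end{align*}
The first assertion now follows from Theorem \ref{distance}. For the last
one take $y=x$ if $x^k=0$, and otherwise use $r=r_k(x)$ and $M=\|x\|$.
\end{proof}

Thus a quasinilpotent element $x$ of any $C^*$-algebra is the limit of
elements $y_k$ of the same algebra with $y_k^k=0$ and
$\|x-y_k\|=O(\sqrt{r_k(x)})$.

We turn to Problem \ref{problem}(b). We pass to a contraction by Rota's
similarity \cite{Rota} and approximate it by Theorem \ref{uniform}. A second
similarity then brings the error to a form that remains bounded when the
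first one is undone. In the language of control theory, the error becomes
a state feedback.

\begin{theorem}\label{sharp}
For every $x\in A$ there is $y\in N_k(A)$ with
$$\|x-y\|\le(45k)^2\,\|x^k\|^{1/k}.$$
\end{theorem}
\begin{proof}
We may assume $x^k\ne0$ and, after scaling, $r_k(x)=\rho$, where
$\rho=(45k)^{-2}$. We have to find $y$ with $\|x-y\|\le1$.

The spectral radius of $x$ is less than $1$, so the series
$b=\sum_{j\ge0}x^jx^{*j}$ converges. We have $b\ge1$, $xbx^*=b-1$ and
$$x^kbx^{*k}=\sum_{j\ge0}x^j(x^kx^{*k})x^{*j}\le\rho^{2k}b.$$
Hence $w=b^{-1/2}xb^{1/2}$ satisfies
$$ww^*=1-b^{-1},\qquad \|w\|\le1,\qquad \|w^k\|\le\rho^k.$$
By Theorem \ref{uniform} there is $n\in N_k(A)$ with $\|n-w\|\le\eta$, where
$\eta=18\sqrt\rho=\frac{2}{5k}$. Put
$$z=\sum_{j=0}^{k-1}w^{*j}(n-w)n^j,\qquad s=1+w^*z.$$
Then
$$\|z\|\le\sum_{j=0}^{k-1}\eta(1+\eta)^j\le e^{2/5}-1<\tfrac12,$$
so $s$ is invertible and $\|s^{-1}\|\le2$. Since $n^k=0$, we have
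$z-w^*zn=n-w$. Therefore
$$sn=w+z,\qquad ws=w+z-b^{-1}z,$$
and so $sns^{-1}=w+b^{-1}zs^{-1}$. The element
$$y=b^{1/2}sns^{-1}b^{-1/2}=x+b^{-1/2}zs^{-1}b^{-1/2}$$
is similar to $n$, hence $y^k=0$. Finally,
$\|x-y\|\le\|z\|\,\|s^{-1}\|\le1$.
\end{proof}

In a stable algebra there is room to dilate the elements $\varphi(g_m)$ to
projections, and no loss occurs. The resulting estimate is of the kind
studied in \cite{AS}. Chains of positive operators also replace chains of
projections in \cite{Mori}.

\begin{theorem}\label{stable}
If $A$ is stable, then $\dist(x,N_k(A))\le\|x^k\|^{1/k}$ for all $x\in A$.
\end{theorem}
\begin{proof}
Let $B$ be any $C^*$-algebra, $\tilde B$ its unitization, $x\in B$ and
$r>r_k(x)$. Take $g_m$ from Lemma \ref{Riccati}, and now put $e_0=1$,
$e_k=0$ and $e_m=\varphi(g_m)$ for $0<m<k$. This sequence decreases. Let $v$
be the column with entries $(e_j-e_{j+1})^{1/2}$, $0\le j\le k-1$. Then
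$v^*v=1$ and $X=vxv^*\in M_k(B)$.

For $a=\operatorname{diag}(0,\dots,k-1)\in M_k(\tilde B)$ we have
$v^*E_mv=e_m$ and $v^*F_{m+1}v=1-e_{m+1}$. Therefore
\begin{align*}
\|F_{m+1}XE_m\|^2&=\|(1-e_{m+1})^{1/2}xe_m^{1/2}\|^2\\
&=r^2\|(1-e_{m+1})^{1/2}g_{m+1}(1-e_{m+1})^{1/2}\|\le r^2.
\end{align*}
By Theorem \ref{distance}, $\dist(X,\T(a))\le r$. By Corollary \ref{balls}
with $I=M_k(B)$ and $t_2=0$, the approximating elements can be taken in
$M_k(B)$. The unitary
$\left(\begin{smallmatrix}0&v^*\\ v&1-vv^*\end{smallmatrix}\right)$
conjugates $0\oplus X$ to $x\oplus0$. Letting $r\to r_k(x)$, we get
$$\dist\big(x\oplus0,\;N_k(M_{k+1}(B))\big)\le r_k(x).$$
With $B=M_n(A)$ this proves the theorem for $x$ in the dense subalgebra
$\bigcup_nM_n(A)$ of $A\otimes\mathcal K\cong A$. Both sides of the
inequality are continuous in $x$.
\end{proof}

Theorem \ref{sharp} also settles the case of an arbitrary polynomial.
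Scalars show that the exponent below cannot be increased.

\begin{cor}\label{poly}
Let $p$ be a nonconstant polynomial, $m$ the largest multiplicity of its
roots, and $M>0$. There is $C=C(p,M)$ with the following property. For every
$x$ in a unital $C^*$-algebra $A$ with $\|x\|\le M$, there is $y\in A$ with
$p(y)=0$ and $\|x-y\|\le C\|p(x)\|^{1/m}$.
\end{cor}
\begin{proof}
All bounds in this proof depend only on $p$ and $M$. We may assume that
$\varepsilon=\|p(x)\|$ is small, since otherwise a scalar root of $p$ will
do. Surround the roots $\lambda_1,\dots,\lambda_n$, of multiplicities
$k_1,\dots,k_n$, by disjoint closed discs. We have
$(\zeta-x)q(\zeta,x)=p(\zeta)-p(x)$ for a polynomial $q$. So the spectrum of
$x$ lies inside the discs, and the resolvent is bounded on their
boundaries. By the holomorphic functional calculus, the corresponding Riesz
idempotents $f_i$ are bounded and
$\|(x-\lambda_i)^{k_i}f_i\|=O(\varepsilon)$.

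The element $s=(\sum f_i^*f_i)^{1/2}$ is bounded, $s^2\ge1/n$, and the
idempotents $sf_is^{-1}$ are self-adjoint. Replacing $x$ by $sxs^{-1}$, we
may assume that the $f_i$ are projections. Theorem \ref{sharp} gives
$y_i\in f_iAf_i$ with $y_i^{k_i}=0$ and
$\|(x-\lambda_i)f_i-y_i\|=O(\varepsilon^{1/k_i})$; if $k_i=1$ we take
$y_i=0$. Put $y=\sum(\lambda_if_i+y_i)$.
\end{proof}

\section{Lifting}

In this section $I$ is a closed ideal of $A$ and $d$ is the function
(\ref{d}). We first show that, when $x^k\in I$, the error of approximation
can be made arbitrarily small in the quotient.

\begin{lemma}\label{relative}
Let $x^k\in I$ and $\varepsilon>0$. Then some triangular subspace of $A$
contains an element $t$ with
$$\|x-t\|<d(x)+\varepsilon,\qquad \|\dot x-\dot t\|<\varepsilon.$$
\end{lemma}
\begin{proof}
If $x^k=0$, apply Theorem \ref{uniform} with a small $r$. Suppose that
$x^k\ne0$, and consider the mapping cylinder
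$$Z=\{(b,f)\in A\oplus C([0,1],A/I)\;|\;f(1)=\dot b\}.$$
It is the quotient of $C([0,1],A)$ by $C_0([0,1),I)$, and $C[0,1]$ maps into
its center. For $z=(b,f)$ put $z_s=f(s)$ if $s<1$, and $z_1=b$. The function
$s\mapsto\|z_s\|$ is upper semicontinuous, and its supremum is $\|z\|$. Let
$X=(x,\dot x)\in Z$.

Take a continuous increasing function $\rho>0$ on $[0,1]$ with
$\rho(1)=r_k(x)$. Let $D$ be one of the functions $18\sqrt{\|x\|\rho}$ and
$(45k)^2\rho$, chosen so that $D(1)=d(x)$. Taking $\rho(0)$ small, we may
assume that $D(0)<\varepsilon$. We claim that there is $Y\in N_k(Z)$ with
\begin{equation}\label{fibre}
\|X_s-Y_s\|\le D(s),\qquad 0\le s\le1.
\end{equation}

If $D=(45k)^2\rho$, note that $\|(\rho^{-1}X)^k\|=1$. So it suffices to
apply Theorem \ref{sharp} to $\rho^{-1}X$ and to multiply the result by
$\rho$.

In the other case, Theorem \ref{uniform} shows that the elements
$a_s=a(X_s,\rho(s),\|x\|)$ define a positive element $a\in Z$, and that
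$\dist(X_s,\T(a_s))<D(s)$. The image of $\T(a)$ under $z\mapsto z_s$ is dense
in $\T(a_s)$. Hence for each $s$ some element of $\T(a)$ satisfies
(\ref{fibre}) strictly at $s$, and therefore in a neighborhood of $s$. Since
$\T(a)$ is a $C[0,1]$-module, a partition of unity combines finitely many of
these elements into the required $Y\in\T(a)$.

Now let $(u_\lambda)$ be a quasicentral approximate unit of $I$, that is,
an approximate unit with $\|u_\lambda b-bu_\lambda\|\to0$ for all $b\in A$
\cite{Arveson2}. Let $A_\infty$ be the algebra of bounded nets $(b_\lambda)$
in $A$ modulo those tending to zero. The formula
$f\otimes b\mapsto(f(u_\lambda)b)$ defines a $\ast$-homomorphism from
$C([0,1],A)$ to $A_\infty$. It vanishes on $C_0([0,1),I)$, because
$(1-u_\lambda)i\to0$ for $i\in I$. So it induces a $\ast$-homomorphism
$\Phi:Z\to A_\infty$. Modulo $I$ this map is evaluation at $0$, since
$\dot u_\lambda=0$. Thus a net $(y_\lambda)$ representing $\Phi(Y)$
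satisfies
$$\|y_\lambda^k\|\to0,\qquad \limsup\|x-y_\lambda\|\le\|X-Y\|\le d(x),
\qquad \dot y_\lambda\to Y_0.$$
Also $\|\dot x-Y_0\|<\varepsilon$. It remains to take $\lambda$ large and to
apply Theorem \ref{uniform} to $y_\lambda$ with a small $r$.
\end{proof}

\begin{theorem}\label{lifting}
Let $x\in A$ and $x^k\in I$. Then there is $y\in A$ such that
$$y^k=0,\qquad \dot y=\dot x,\qquad \|y\|\le\|x\|,\qquad
\|x-y\|\le3\,d(x).$$
\end{theorem}
\begin{proof}
We may assume that $\|x\|=1$ and $x^k\neq0$. Consider the continuous
function
$$\Delta(v)=2d(v)+\max\{\|v\|-1,0\},\qquad v\in A.$$
It vanishes exactly at the contractions in $N_k(A)$.

Let $v\in x+I$ and $\varepsilon>0$. By Lemma \ref{relative} there are $a$
and $t_2\in\T(a)$ with $\|v-t_2\|<d(v)+\varepsilon$ and
$\|\dot x-\dot t_2\|<\varepsilon$. Put $t_1=t_2/\max\{1,\|t_2\|\}$. Then
$$\|t_1\|\le1,\qquad \|v-t_1\|<\Delta(v)+2\varepsilon,\qquad
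\|\dot t_2\|<1+\varepsilon.$$
Corollary \ref{balls}, applied with $x_1=v$ and $x_2=0$, gives $t\in\T(a)$
with
$$\dot t=\dot t_2,\qquad \|v-t\|<\Delta(v)+2\varepsilon,\qquad
\|t\|<1+\varepsilon.$$
Choose $v'\in x+I$ with $\|v'-t\|<\varepsilon$. Then
$\|v-v'\|<\Delta(v)+3\varepsilon$ and $\|v'\|<1+2\varepsilon$. Since
$t^k=0$, we also have $\|(v')^k\|\le k\varepsilon(1+2\varepsilon)^{k-1}$.
Hence $\Delta(v')\to0$ as $\varepsilon\to0$.

Take $\varepsilon_j>0$ with $\sum_{j\ge0}\varepsilon_j\le d(x)/2$. Starting
from $v_0=x$ and repeating this step, we find $v_j\in x+I$ such that
$$\|v_{j+1}-v_j\|\le\Delta(v_j)+\varepsilon_j,\qquad
\Delta(v_{j+1})\le\varepsilon_j.$$
The sequence converges to some $y\in x+I$ with $\Delta(y)=0$, and
$\|x-y\|\le\Delta(x)+2\sum\varepsilon_j\le3d(x)$.
\end{proof}

Every element of $A/I$ has a lift of the same norm, so Theorem
\ref{lifting} contains the lifting theorems for nilpotents of \cite{OP} and
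\cite{Shulman}. For $A=B(H)$ it says that an operator $T$ with $T^k$ compact
satisfies $(T+K)^k=0$ for a compact $K$ of norm at most
$3(45k)^2\|T^k\|^{1/k}$.

\end{document}
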